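\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\begin{document}
\title{Ampleness and bigness of cotangent bundles of towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety which is built from a point by a sequence of fibrations. If the fibers have positive cotangent bundles, we can ask how much of this positivity is inherited by $\Omega_X$. A product of curves shows that ampleness is not inherited unless the fibers vary. Schneider \cite{S86} proved that a surface which is smoothly fibered over a curve, with nowhere vanishing Kodaira--Spencer map, does have an ample cotangent bundle. In higher dimensions, consider a tower
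\begin{equation}\label{tower}
X^n \xrightarrow{\ f_n\ } X^{n-1} \xrightarrow{\ f_{n-1}\ } \cdots \xrightarrow{\ f_2\ } X^1 \xrightarrow{\ f_1\ } X^0=\{\mathrm{pt}\}, \qquad n\geq 2,
\end{equation}
of smooth projective varieties, in which $f_i$ is smooth and its fibers are connected curves of genus $g_i$. Let $B_i\subset X^i$ be the locus where the Kodaira--Spencer map of $f_{i+1}$ is not injective, and put $U_1=X^1$ and $U_i=f_i^{-1}(U_{i-1}-B_{i-1})$. Jabbusch proved the following.

\begin{thm}\textup{\cite[1.2]{J09}}\label{A}
If $\var(f_i)=i-1$ for all $i$, then $\Omega_{X^n}$ is nef, it is quasi-ample with respect to $U_n$, and $\sO_{\PP(\Omega_{X^n})}(1)$ is big.
\end{thm}

The hypothesis forces all $g_i\geq 2$ \cite[2.2]{J09}. To and Yeung \cite[Theorem 1 and Remark 1]{TY11} later showed that if the Kodaira--Spencer map of a compact family of curves is injective \emph{everywhere}, then the total space has a K\"ahler metric of negative bisectional curvature, and hence an ample cotangent bundle; see also \cite{W24}. In this paper we allow the Kodaira--Spencer maps to degenerate arbitrarily. We replace nef by semiample and quasi-ample by ample, and we show that the open set cannot be enlarged.

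\begin{thm}\label{B}
In the tower \eqref{tower}, assume only that $g_i\geq 2$ for all $i$.
\begin{enumerate}
\item The line bundle $\sO_{\PP(\Omega_{X^n})}(1)$ is big and semiample. Its $m$-th power is globally generated for some $m>0$ depending only on $g_1,\ldots,g_n$.
\item For an open set $U\subset X^n$, the bundle $\Omega_{X^n}$ is ample with respect to $U$ if and only if it is quasi-ample with respect to $U$, and this happens if and only if $U\subset U_n$. Moreover, $U_n=f_n^{-1}(X^{n-1}-B_{n-1})$.
\end{enumerate}
In particular, $\Omega_{X^n}$ is big in the sense of Viehweg if and only if $\var(f_n)=n-1$.
\end{thm}

It is left open in \cite[Section 1.1]{J09} whether a quasi-ample cotangent bundle is ample; part (2) settles this for towers. We deduce (2) from a criterion which holds over any base and allows singular fibers (Theorem \ref{criterion}). That criterion also upgrades the logarithmic result \cite[2.16]{J09} from quasi-ample to ample.

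We then turn to fibers of arbitrary dimension. Here the analogue of (2) is false: Wan \cite{W26} has constructed a smooth family of negatively curved surfaces over a curve of genus two, with everywhere injective Kodaira--Spencer map, whose total space does not have a quasi-ample cotangent bundle. The bigness in Theorem \ref{A}, however, needs neither smoothness, nor variation, nor one-dimensional fibers. The most natural statement would be that bigness always passes from the base and the general fiber to the total space. We prove this when the cotangent bundle of the fiber is also nef, and we disprove it in general.

\begin{thm}\label{C}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with connected fibers, and let $F$ be the fiber over a regular value. Suppose that $\sO_{\PP(\Omega_Y)}(1)$ and $\sO_{\PP(\Omega_F)}(1)$ are big.
\begin{enumerate}
\item If $\Omega_F$ is nef, then $\sO_{\PP(\Omega_X)}(1)$ is big.
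\item Nefness cannot be omitted. Over every curve $Y$ of genus at least two there is such a threefold $X$, with $\var(f)=1$ and with $\omega_F$ ample and $\sO_{\PP(\Omega_F)}(1)$ big for general $F$, for which $\sO_{\PP(\Omega_X)}(1)$ has Iitaka dimension $1$ rather than $5$.
\end{enumerate}
\end{thm}

Several ideas are taken from earlier work. Viewing the total space of a family of curves as a family of pointed curves is the method of \cite{TY11}. We combine it with the covering construction of Kodaira and Parshin \cite{K67, P68} and with a positivity theorem of Viehweg and Zuo \cite{VZ}, who already observe that a variety mapping generically finitely to the moduli stack of curves has a logarithmic cotangent bundle which is big in Viehweg's sense. The short proof of Theorem \ref{C}(1) starts from the bigness of $\Omega_X|_F$, which for ample $\Omega_F$ is noted in \cite[Section 1]{VZ} and traced there to Grauert. The example in Section \ref{sec:ex} uses a symmetric differential which Vojta \cite{Vo00} exploited on B\"uchi's surfaces; see also \cite{GU20}. The new point there is that no symmetric differential of positive degree on the fiber lifts to the total space.

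That example has singular fibers, as does Example \ref{net}, in which quasi-ampleness fails on every open set. We do not know whether either failure can occur for a smooth morphism of projective varieties.

\subsection{Definitions and Conventions}
We work over $\C$, and $\PP(\sE)$ is the space of one-dimensional quotients of $\sE$. The Kodaira--Spencer map of $f$ at $y$ is denoted by $\rho_{f,y}$. For a family of curves of genus at least two, $\var(f)$ is the rank of $\rho_{f,y}$ at a general point. We use the terminology of \cite{J09}.

\begin{definition}
Let $\sE$ be a vector bundle on a projective variety $X$, let $\sH$ be a very ample line bundle, and let $U\subset X$ be open.
\begin{enumerate}
\item $\sE$ is \emph{L-big} if $\sO_{\PP(\sE)}(1)$ is big.
\item $\sE$ is \emph{ample with respect to $U$} if $\sym^N\sE\otimes\sH^{-1}$ is globally generated over $U$ for some $N>0$. This does not depend on $\sH$, and it agrees with Viehweg's definition by \cite[1.2]{VZ}. If it holds for some nonempty $U$, then $\sE$ is \emph{big in the sense of Viehweg}.
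\item $\sE$ is \emph{quasi-ample with respect to $U$} if $\gamma^*\sE$ is ample whenever $\gamma$ is a non-constant map from a smooth projective curve whose image meets $U$.
\end{enumerate}
\end{definition}

Let $Z$ be smooth and quasi-projective, and let $\overline Z$ be a smooth projective compactification with normal crossing boundary $D$. The space
\[ R_m(Z):=H^0\big(\overline Z,\sym^m\Omega_{\overline Z}(\log D)\big) \]
is independent of $\overline Z$ and is contravariant in $Z$ \cite[Chapter 11]{I82}. We regard its elements as functions on the total space of $T_Z$, homogeneous of degree $m$.

Suppose that $Z'\to Z$ is finite \'etale and $s\in R_m(Z')$. The $k$-th elementary symmetric function of the values of $s$ on the lifts of a tangent vector is an element of $R_{km}(Z)$. Indeed, this need only be checked at general points of $D$. There the cover has the form $(z_1,z_2,\ldots)\mapsto(z_1^r,z_2,\ldots)$, so it preserves logarithmic frames. The top symmetric function is called the \emph{norm} of $s$.

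\begin{definition}
A nonzero vector $v\in T_Z$ is \emph{isolated} if there are finitely many $s_i\in R_{m_i}(Z)$, with $m_i>0$, such that $v$ is an isolated point of the level set $\{w\in T_Z \mid s_i(w)=s_i(v)\text{ for all } i\}$.
\end{definition}

\section{Cotangent Bundles of Fibrations}

We begin by expressing ampleness in terms of isolated vectors. In this form it can be transported along maps which do not extend to the compactifications.

\begin{lemma}\label{isolated}
Let $Z=\overline Z-D$ be as above, and let $v\in T_{Z,z}$ be nonzero.
\begin{enumerate}
\item If a morphism $\mu:Z\to Z_1$ has injective differential at $z$ and $d\mu(v)$ is isolated, then $v$ is isolated.
\item If $Z'\to Z$ is finite \'etale and some lift of $v$ is isolated, then $v$ is isolated.
\item $\Omega_{\overline Z}(\log D)$ is ample with respect to an open set $U\subset Z$ if and only if every nonzero tangent vector of $U$ is isolated.
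\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $d\mu:T_Z\to T_{Z_1}$ is injective on an analytic neighborhood of $v$. For (2), let the $s_i$ isolate a lift $v'$, and consider the level set through $v$ of all their elementary symmetric functions. On its preimage each $s_i$ takes finitely many values, so it is constant near $v'$. Hence $v$ is an isolated point of this level set.

For (3), put $\sE=\Omega_{\overline Z}(\log D)$. If $\sym^N\sE\otimes\sH^{-1}$ is generated over $U$, then $R_N(Z)$ embeds $\PP(\sE|_U)$ in a projective space, so all nonzero tangent vectors of $U$ are isolated.

Conversely, suppose that the $s_i$ isolate $v$, and let $p\in\PP(\sE)$ be the point given by $v$. After taking powers we may assume that the $s_i$ have the same degree $m$. They do not all vanish at $v$, since otherwise the level set would contain $\C v$. So they define a rational map which is regular at $p$, and $p$ is isolated in its fiber. Resolve this map to a morphism $\psi:\widetilde P\to\PP^r$ without changing $\PP(\sE)$ near $p$, and let $\sF$ be the pull-back of $\sH^{-1}$ to $\widetilde P$. By Stein factorization and Zariski's main theorem, $\psi^*\psi_*\sF\to\sF$ is surjective at $p$. Thus $\sF\otimes\psi^*\sO(k)$ has a section which is nonzero at $p$, for $k\gg0$. The pull-back of $\sO_{\PP(\sE)}(m)$ is $\psi^*\sO(1)$ twisted by an effective divisor which avoids $p$. We therefore obtain a section of $\sym^{km}\sE\otimes\sH^{-1}$ which does not vanish on $v$.

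Now fix $z\in U$, and choose finitely many such sections $\sigma_i$ with no common zero on $\PP(\sE_z)$. The polynomial ring $\sym^\bullet\sE_z$ is a finite module over the subring generated by the $\sigma_i(z)$. For some $c$, we can lift homogeneous generators of this module to sections $\tau_j$ of $\sym^{e_j}\sE\otimes\sH^{c}$. For all large $N$, the space $\sym^N\sE_z$ is spanned by products of one $\tau_j$ with at least $c+1$ factors $\sigma_i$. After multiplying by sections of $\sH$ which are nonzero at $z$, we see that $\sym^N\sE\otimes\sH^{-1}$ is generated at $z$ for all large $N$. The open sets over which $\sym^{k!}\sE\otimes\sH^{-1}$ is generated increase with $k$, so one of them contains $U$.
\end{proof}

Let $M_h$ be the fine moduli space of smooth curves of genus $h\geq2$ with a level $3$ structure. It is smooth and quasi-projective, and the differential of a morphism to $M_h$ is the Kodaira--Spencer map of the corresponding family. Its cotangent bundle is the direct image of the square of the relative canonical bundle of the universal curve. The positivity of this direct image gives the following known result.

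\begin{thm}\textup{\cite[3.4, and the discussion after 1.5]{VZ}}\label{moduli}
If $\overline M$ is a smooth projective compactification of $M_h$ with normal crossing boundary $S$, then $\Omega_{\overline M}(\log S)$ is ample with respect to $M_h$.
\end{thm}

To apply this to the total space of a family, we use the construction of Kodaira and Parshin.

\begin{lemma}\label{parshin}
Let $f:Z\to V$ be a smooth projective family of connected curves of genus $g\geq2$ over a smooth quasi-projective variety, possibly a point. There are a finite \'etale cover $Z'\to Z$, whose degree depends only on $g$, and a morphism $\mu:Z'\to M_{6g-3}$ with the following properties at every point of $Z'$ over $y\in V$.
\begin{enumerate}
\item $d\mu$ is injective on the tangent line to the fiber of $Z'\to V$.
\item If $\rho_{f,y}$ is injective, then $d\mu$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
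Let $z\in Z$, and let $C$ be the fiber through $z$. Consider the conjugacy classes of surjections from the free group $\pi_1(C-z)$ to the symmetric group $S_3$ which send the loop around $z$ to a $3$-cycle. Such surjections exist, because the commutator of two distinct transpositions is a $3$-cycle. As $z$ varies, these classes form a finite \'etale cover of $Z$. Each class defines an $S_3$-cover $\pi:\widetilde C\to C$ which is branched exactly at $z$, and $\widetilde C$ has genus $6g-3$. Since $S_3$ has trivial center, these covers glue to a smooth family, which is algebraic by Riemann's existence theorem. Adding a level $3$ structure on $\widetilde C$ gives $Z'$ and $\mu$.

We have $(\pi_*T_{\widetilde C})^{S_3}=T_C(-z)$, and $d\mu$ is the composite
\[ T_{Z,z}\xrightarrow{\ \rho'\ } H^1(C,T_C(-z))=H^1(\widetilde C,T_{\widetilde C})^{S_3}\subset H^1(\widetilde C,T_{\widetilde C}), \]
where $\rho'$ is the Kodaira--Spencer map of the pointed curve $(C,z)$. Since $H^0(C,T_C)=0$, there is an exact sequence
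\[ 0\to T_{C,z}\to H^1(C,T_C(-z))\to H^1(C,T_C)\to 0. \]
Up to sign, $\rho'$ restricts to the first map on $T_{C,z}$, and it induces $\rho_{f,y}$ on the quotient $T_{V,y}$. Both claims follow.
\end{proof}

\begin{thm}\label{criterion}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties. Let $V\subset Y$ be a nonempty open set over which $f$ is a smooth family of connected curves of genus at least two, and suppose that $D:=X-f^{-1}(V)$ is a normal crossing divisor, possibly empty. For an open set $U\subset X-D$, the following are equivalent.
\begin{enumerate}
\item $\Omega_X(\log D)$ is ample with respect to $U$.
\item $\Omega_X(\log D)$ is quasi-ample with respect to $U$.
\item $\rho_{f,y}$ is injective for every $y\in f(U)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and let $\gamma:C\to X$ be a non-constant map from a smooth projective curve whose image meets $U$. There is a generically surjective map from a direct sum of copies of $\gamma^*\sH$ to $\sym^N\gamma^*\Omega_X(\log D)$. On a curve this implies that the target is ample, and (2) follows.

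Suppose that $\rho_{f,y}$ kills a nonzero vector, where $y\in f(U)$. This vector lifts to a nowhere vanishing section of $T_X|_{X_y}$. Hence $\Omega_X(\log D)|_{X_y}=\Omega_X|_{X_y}$ has a trivial quotient. So (2) implies (3).

Finally assume (3), and apply (\ref{parshin}) to $Z=f^{-1}(V)$. By (\ref{moduli}) and (\ref{isolated}(3)), every nonzero tangent vector of $M_{6g-3}$ is isolated. By the first two parts of (\ref{isolated}), so is every nonzero tangent vector of $Z$ at a point of $U$. Now (1) follows from (\ref{isolated}(3)).
\end{proof}

\subsection{Smooth Towers of Curves}
Throughout this subsection we fix a tower \eqref{tower} with all $g_i\geq2$. The next three statements prove Theorem \ref{B}.

\begin{thm}\label{semiample}
There is an $m>0$, depending only on $g_1,\ldots,g_n$, such that $\sO_{\PP(\Omega_{X^n})}(m)$ is globally generated. In particular, $\Omega_{X^n}$ is nef and the ring $\bigoplus_k H^0(X^n,\sym^k\Omega_{X^n})$ is finitely generated.
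\end{thm}
\begin{proof}
By (\ref{moduli}), there is an integer $k(g)>0$ such that the elements of $R_{k(g)}(M_{6g-3})$ have no common zero outside the zero section. Let $e(g)$ be the degree of the cover in (\ref{parshin}), and let $m$ be the least common multiple of the numbers $k(g_i)e(g_i)$.

Let $v$ be a nonzero tangent vector of $X^n$, and let $i\geq1$ be the least index for which the image $v_i$ of $v$ in $T_{X^i}$ is nonzero. Then $v_i$ is tangent to a fiber of $f_i$. Apply (\ref{parshin}) to $f_i$. The finitely many lifts of $v_i$ have nonzero images under $d\mu$, so a general $s\in R_{k(g_i)}(M_{6g_i-3})$ vanishes on none of these images. The norm of $\mu^*s$ is a symmetric differential of degree $k(g_i)e(g_i)$ on $X^i$ which is nonzero on $v_i$. A power of its pull-back is a section of $\sym^m\Omega_{X^n}$ which is nonzero on $v$. Finite generation holds for the section ring of any semiample line bundle \cite[2.1.30]{L04}.
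\end{proof}

For a partition $\lambda$ of $n$, let $s_\lambda=\det(c_{\lambda_i+j-i})$ be the Schur polynomial in the Chern classes, and let $N_\lambda\geq1$ be the number of standard Young tableaux of shape $\lambda$. For towers of maximal variation, the Schur numbers of $\Omega_{X^n}$ are positive by \cite[2.9]{J09}. The following bound needs no variation.

\begin{cor}\label{schur}
For every partition $\lambda$ of $n$,
\[ \int_{X^n}s_\lambda(\Omega_{X^n})\geq N_\lambda\prod_{i=1}^n(2g_i-2), \]
with equality for a product of curves. In particular, $\Omega_{X^n}$ is L-big.
\end{cor}
\begin{proof}
The Chern roots of $\Omega_{X^n}$ are the pull-backs $L_i$ of the classes $c_1(\omega_{X^i/X^{i-1}})$. They are nef, since $\omega_{X^i/X^{i-1}}$ is a quotient of the nef bundle $\Omega_{X^i}$. By the tableau formula for Schur functions, $s_\lambda$ is a polynomial in the $L_i$ with non-negative coefficients, and the coefficient of $L_1\cdots L_n$ is $N_\lambda$. This monomial has degree $\prod(2g_i-2)$. All the others have non-negative degree, and they vanish on a product of curves. For $\lambda=(1^n)$ the integral is the top self-intersection of the nef line bundle $\sO_{\PP(\Omega_{X^n})}(1)$, which is therefore big.
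\end{proof}

\begin{cor}\label{largest}
We have $U_n=f_n^{-1}(X^{n-1}-B_{n-1})$. This is the largest open set with respect to which $\Omega_{X^n}$ is ample, and also the largest with respect to which it is quasi-ample.
\end{cor}
\begin{proof}
Let $2\leq i\leq n-1$. The family $f_{i+1}$ defines a map from a finite \'etale cover of $X^i$ to $M_{g_{i+1}}$, whose differential is injective over $X^i-B_i$. By (\ref{moduli}) and (\ref{isolated}), $\Omega_{X^i}$ is ample with respect to $X^i-B_i$. Applying (\ref{criterion}) to $f_i$, we get
\[ X^i-B_i\subset f_i^{-1}(X^{i-1}-B_{i-1}). \]
The formula for $U_n$ follows by induction. The second statement is (\ref{criterion}) for $f_n$.
\end{proof}

\subsection{Towers with Singular or Higher Dimensional Fibers}
We next prove Theorem \ref{C}(1). Although singular fibers are allowed, no logarithmic poles are needed.

\begin{thm}\label{big}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with connected fibers. Suppose that $\Omega_Y$ is L-big, and that $\Omega_F$ is nef and L-big for the fiber $F$ over some regular value. Then $\Omega_X$ is L-big.
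\end{thm}
\begin{proof}
Let $q:\PP(\Omega_X)\to Y$ be the projection and let $\xi$ be the tautological class. Choose ample divisors $A$ on $\PP(\Omega_X)$ and $H$ on $Y$. The sequence
\[ 0\to\sO_F^{\oplus\dim Y}\to\Omega_X|_F\to\Omega_F\to0 \]
shows that $\Omega_X|_F$ is nef and has the same Segre classes as $\Omega_F$. So $\xi$ is nef and has positive top self-intersection on $\PP(\Omega_X|_F)$. By \cite[1.4.14]{L04}, the same is true on a very general fiber of $q$, and $\xi$ is big there. By countability and semicontinuity, there is a single $a>0$ such that $a\xi-A$ has a nonzero section on the general fiber of $q$. Hence $a\xi-A+b\,q^*H$ is effective for some $b>0$.

Since $\Omega_Y$ is L-big, Kodaira's lemma gives a nonzero section of $\sym^c\Omega_Y\otimes\sO_Y(-bH)$ for some $c>0$. Its pull-back to $X$ is nonzero, so $c\xi-b\,q^*H$ is effective. Thus $(a+c)\xi-A$ is effective, and $\xi$ is big.
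\end{proof}

By induction on the height of the tower we obtain the following.

\begin{cor}
Let $X_r\to\cdots\to X_1\to X_0=\{\mathrm{pt}\}$ be surjective morphisms with connected fibers between smooth projective varieties. If the general fiber of each has a nef and L-big cotangent bundle, for example an ample one, then $\Omega_{X_r}$ is L-big. \qed
\end{cor}

In contrast, Theorem \ref{criterion} fails in every relative dimension $d\geq2$, even generically.

\begin{Ex}\label{net}
Let $W$ be a smooth projective variety of dimension $d+1$ with ample cotangent bundle; see \cite{D05} for examples. Let $X\subset W\times\PP^2$ be the total space of a general net of very ample divisors, and let $F=X_y$ be a smooth member. Then $\Omega_F$ is ample. The Kodaira--Spencer map
\[ T_{\PP^2,y}\hookrightarrow H^0(F,N_{F/W})\to H^1(F,T_F) \]
is injective, because $H^0(F,T_W|_F)=0$. Every point of $F$ lies on the zero locus $Z$ of some nonzero $v\in T_{\PP^2,y}$, regarded as a section of $N_{F/W}$, and $Z$ has pure dimension $d-1\geq1$. The constant vector $(0,v)$ is tangent to $X$ along $Z$, so $\Omega_X|_Z$ has a trivial quotient. Modify $X$ over the discriminant so that the singular fibers form a normal crossing divisor $D$. Then $\Omega_X(\log D)$ is not quasi-ample with respect to any nonempty open set.
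\end{Ex}

\section{Constructing a Fibration which does not Preserve Bigness}\label{sec:ex}

In this section we prove Theorem \ref{C}(2). Identify $\PP^2$ with the space of unordered pairs $\{x_1,x_2\}$ of points of $\PP^1$. Fix distinct numbers $t_1,\ldots,t_6\in\C$, and let $t_7=t$ be the coordinate on $V=\C-\{t_1,\ldots,t_6\}$. We write $\dot t_i=dt_i/dt$, so that $\dot t_7=1$ and $\dot t_i=0$ for $i\leq6$. The pairs containing $t_i$ form a line, with affine equation
\[ l_i=(x_1-t_i)(x_2-t_i), \]
and no three of these seven lines meet. Put $q_i=2$ for $i\leq3$ and $q_i=3$ for $i\geq4$.

Let $\sX$ be the normalization of $\PP^2\times V$ in the field obtained by adjoining square roots of $l_1/l_3$ and $l_2/l_3$, and cube roots of $l_4/l_7$, $l_5/l_7$ and $l_6/l_7$. This is a Galois cover with group $G=(\Z/2)^2\times(\Z/3)^3$. Each point misses one of the first three lines and one of the last four. So, locally in the analytic topology, the cover is given by extracting a $q_i$-th root of the equation of each line through the point. Hence $\sX\to V$ is smooth, and its fibers are connected by Kummer theory. We fix a fiber $F$.

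For a given $i$, put $q=q_i$, $y_k=x_k-t_i$, $a=y_1+y_2$ and $b=y_1y_2=l_i$. Then $a,b$ are affine coordinates on $\PP^2$. If $w^q=b$, a direct computation gives
\begin{equation}\label{vojta}
-(y_1-y_2)^2\,dy_1\,dy_2=b\,da^2-a\,da\,db+db^2=w^{q-1}s_0,
\end{equation}
where
\[ s_0=w\,da^2-qa\,da\,dw+q^2w^{q-1}\,dw^2. \]

\begin{lemma}\label{fiberbig}
The line bundle $\omega_F$ is ample and $\Omega_F$ is L-big.
\end{lemma}
\begin{proof}
Let $L\subset F$ be the preimage of the line at infinity, and let $R_i$ be the reduced preimage of the $i$-th line. Then $q_iR_i\sim L$, so the ramification divisor $R=\sum(q_i-1)R_i$ is numerically equivalent to $\frac{25}{6}L$. Thus $K_F\equiv\frac76L$ is ample.

By \eqref{vojta}, the form $(x_1-x_2)^2dx_1dx_2$ is a regular symmetric differential on the affine plane, and its pull-back to $F$ vanishes along $R$. It has a pole of order four at infinity. We get a nonzero section of $\sym^2\Omega_F\otimes\sO_F(-A)$, where $A=R-4L\equiv\frac16L$ is ample. Let $\xi$ be the tautological class on $\PP(\Omega_F)$. For large $k$, the class $(2k+1)\xi=(\xi+kA)+k(2\xi-A)$ is the sum of an ample class and an effective one.
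\end{proof}

We will test symmetric differentials on the graphs of the following rational functions.

\begin{lemma}\label{curves}
There is a map $\varphi:\PP^1\to\PP^1$ of degree six, whose graph meets any prescribed nonempty Zariski open subset of $\PP^1\times\PP^1$, such that:
\begin{enumerate}
\item the fixed points of $\varphi$ are $t_1,\ldots,t_7$, and $\varphi(x)-x$ has a simple zero at each of them;
\item $\varphi-t_i$ has a zero of order exactly $q_i-1$ at $t_i$, and its other $7-q_i$ zeros are simple.
\end{enumerate}
\end{lemma}
\begin{proof}
For general $\lambda\in\C$, let $(r_1,\ldots,r_7)=(\lambda,-\lambda,-3,1,1,1,1)$, and define $\varphi$ by
\begin{equation}\label{newton}
\frac1{x-\varphi(x)}=\sum_{k=1}^7\frac{r_k}{x-t_k}.
\end{equation}
Since $\sum r_k=1$, the right side is $Q/P$, where $P=\prod(x-t_k)$ and $Q$ is a monic polynomial of degree six which is prime to $P$. So $\varphi=(xQ-P)/Q$ has degree six, $\varphi(\infty)=\sum r_kt_k$ is finite, and (1) holds.

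We have $\varphi'(t_i)=1-1/r_i$, which is nonzero for $i\leq3$ and zero for $i\geq4$. In the second case the coefficient of $(x-t_i)^2$ in $\varphi$ is $\sum_{k\neq i}r_k/(t_i-t_k)$, which is nonzero for general $\lambda$. Also $\varphi(\infty)\neq t_i$ for general $\lambda$. For $x\in\C-\{t_1,\ldots,t_7\}$, the coefficient of $\lambda$ in \eqref{newton} is nonzero. Hence the equation $\varphi(x)=t_i$ says that a fixed rational function of $x$ takes the general value $\lambda$, and its solutions are simple. For the same reason, the graphs sweep out a dense set as $\lambda$ varies.
\end{proof}

Let $\Gamma\subset\PP^1\times\PP^1$ be the curve $x_1=\varphi(x_2)$. It has bidegree $(1,6)$, and we identify it with $\PP^1$ by means of $x_2$. To each $p\in\Gamma$ we attach a rational number $\mu_p$ and a constant $c_p$:
\[
(\mu_p,c_p)=\begin{cases}
(q_i-3,\ \dot t_i) & \text{if } p=t_i,\\
(1-1/q_i,\ \dot t_i) & \text{if } \varphi(p)=t_i \text{ and } p\neq t_i,\\
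(-2k,\ 0) & \text{if $\varphi$ has a pole of order $k$ at $p$},\\
(0,\ 0) & \text{otherwise.}
\end{cases}
\]
By (\ref{curves}),
\[ \sum_p\mu_p=-3+3\cdot5\cdot\tfrac12+4\cdot4\cdot\tfrac23-12=\tfrac{19}{6}. \]
Choose a connected Galois cover $\nu:\widetilde\Gamma\to\Gamma$ whose ramification index is divisible by six over every $p$ with $\mu_p\notin\Z$. Let $\sW$ be the rank two bundle on $\widetilde\Gamma$ whose generic fiber has the symbols $dx_1,dt$ as a basis, and which over $p$ has the frame
\begin{equation}\label{frame}
z^{-\mu_p}(dx_1-c_p\,dt),\qquad dt,
\end{equation}
where $z$ is a local coordinate on $\Gamma$ at $p$. We divide all degrees on $\widetilde\Gamma$ by $\deg\nu$. Thus $\deg\sW=19/6$ and $\deg\nu^*\omega_\Gamma=-2$.

\begin{lemma}\label{negative}
The dual of $\sW\otimes\nu^*\omega_\Gamma$ is ample.
\end{lemma}
\begin{proof}
By Hartshorne's criterion \cite[6.4.15]{L04}, we must show that every nonzero subbundle of $\sW$ has slope less than two. Suppose not. The slope of $\sW$ is $19/12$, so its maximal destabilizing subbundle is a line bundle of degree at least two. This line bundle is Galois invariant, and it is not the trivial subbundle spanned by $dt$. It is therefore spanned generically by $dx_1-\theta\,dt$, for some rational function $\theta$ on $\Gamma$. By \eqref{frame}, its degree is
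\[ \sum_p\min\{\mu_p,\ \ord_p(\theta-c_p)\}=\tfrac{19}6-\sum_p\delta_p,\qquad\text{where }\ \delta_p=\max\{0,\ \mu_p-\ord_p(\theta-c_p)\}. \]
So $\sum\delta_p\leq7/6$. Each $\delta_p$ lies in $\frac12\Z$ or in $\frac13\Z$, hence $\lceil\delta_p\rceil\leq3\delta_p$ and $\sum\lceil\delta_p\rceil\leq3$. Choose a nonzero section $u(x_2)$ of $\sO_{\PP^1}(3)$ which vanishes to order at least $\delta_p$ at every $p$.

Regard $\theta$ as a rational section of $\sO(2,0)|_\Gamma$, so that its order increases by $2k$ at a pole of $\varphi$ of order $k$. Consider the rational section
\[ \psi=u(x_2)(x_1-x_2)^2\,\theta \]
of $\sO(4,5)|_\Gamma$. By the choice of $u$, it is regular wherever $\varphi(p)\notin\{t_1,\ldots,t_7\}$. The section $\psi-\dot t_i\,u(x_2)(x_1-x_2)^2$ has order at least $q_i-1$ at $t_i$, and it has positive order at the other zeros of $\varphi-t_i$. Thus $\psi$ is regular everywhere, and by (\ref{curves}(2)) it agrees with $\dot t_i\,u(x_2)(x_1-x_2)^2$ on the scheme $\Gamma\cap\{x_1=t_i\}$, which has length six.

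Since $H^1(\PP^1\times\PP^1,\sO(3,-1))=0$, the section $\psi$ extends to a polynomial $\Psi(x_1,x_2)$ of bidegree at most $(4,5)$. A section of $\sO_{\PP^1}(5)$ is determined by its restriction to a scheme of length six, so
\[ \Psi(t_i,x_2)=\dot t_i\,u(x_2)(t_i-x_2)^2\qquad\text{for } i=1,\ldots,7. \]
The first six equations force $\Psi=0$, because $\Psi$ has degree at most four in $x_1$. This contradicts the seventh.
\end{proof}

\begin{thm}\label{nolift}
For every $m\geq0$, we have $H^0(F,\sym^m\Omega_{\sX}|_F)=\C\,dt^m$.
\end{thm}
\begin{proof}
A section whose image in $\sym^m\Omega_F$ is zero is divisible by $dt$. By induction, it is therefore enough to rule out a section $\eta$ of degree $m>0$ with nonzero image. Replacing $\eta$ by the product of its conjugates, we may assume that it is $G$-invariant. Then $\eta$ is a form of degree $m$ in $dx_1,dx_2,dt$, with coefficients in $\C(x_1,x_2)$, and it is symmetric in the indices $1$ and $2$.

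Let $e$ be the degree of $\eta$ in $dx_2$, which is also its degree in $dx_1$, and put $j=m-e$. Some monomial of $\eta$ does not involve $dt$, so $2e\geq m$. Hence $e>0$ and $e\geq j$. Let $\Theta$ be the coefficient of $dx_2^e$ in $\eta$. It is a nonzero form of degree $j$ in $dx_1$ and $dt$, and we choose $\varphi$ so that $\Theta|_\Gamma$ is defined and nonzero. We claim that $\Theta\,dx_2^e$ gives a regular section of
\[ \sym^j\sW\otimes\nu^*\omega_\Gamma^{e}=\sym^j(\sW\otimes\nu^*\omega_\Gamma)\otimes\nu^*\omega_\Gamma^{e-j}. \]
By (\ref{negative}) this bundle has an ample dual, so the claim will give a contradiction.

First let $p\notin\{t_1,\ldots,t_7\}$. Then $\varphi(p)\neq p$, so $\PP^1\times\PP^1\to\PP^2$ is \'etale at $(\varphi(p),p)$. Over this point, $\sX$ has local coordinates $z_1,z_2,t$. Here $z_2$ is $x_2$, or $1/x_2$ if $p=\infty$. The coordinate $z_1$ is $(x_1-t_i)^{1/q_i}$ if $\varphi(p)=t_i$, it is $1/x_1$ if $\varphi(p)=\infty$, and it is $x_1$ otherwise. The coefficient of $dz_2^e$ in $\eta$ is a form in $dz_1,dt$ with holomorphic coefficients. Along $\widetilde\Gamma$, the pair $dz_1,dt$ is the frame \eqref{frame} up to a unit. So the claim holds over $p$.

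Now let $p=t_i$, and use the notation of \eqref{vojta}. The functions $a,w,t$ are local coordinates on $\sX$, and $dy_k=dx_k-\dot t_i\,dt$. As a form in $dy_1,dy_2,dt$, the section $\eta$ still has degree $e$ in each $dy_k$, and the coefficient of $dy_2^e$ is still $\Theta$. Write $\eta=\sum_k\eta_k\,dt^k$, where $\eta_k$ is a form of degree $m-k$ in $da,dw$ with coefficients in $\C\{a,w\}$. For $k\leq j$, the bound on the degrees shows that $\eta_k$ is divisible by $(dy_1dy_2)^{j-k}$. By \eqref{vojta},
\[ s_0=\sigma\,dy_1dy_2,\qquad \sigma=-(y_1-y_2)^2/w^{q-1}. \]
The coefficients of $s_0$ have no common factor in the factorial ring $\C\{a,w\}$. By Gauss's lemma, $\eta_k=s_0^{j-k}\zeta_k$, where $\zeta_k(da,dw)$ is a form of degree $e-j+k$ with coefficients in $\C\{a,w\}$. The terms with $k>j$ do not contribute to $\Theta$. Since $\partial a/\partial y_2=1$ and $\partial w/\partial y_2=w/(qy_2)$, we find that
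\[ \Theta=\sum_{k=0}^j\zeta_k\Big(1,\frac{w}{qy_2}\Big)\,(\sigma\,dy_1)^{j-k}\,dt^k. \]
On $\Gamma$, the function $y_2$ is a local coordinate at $p$. By (\ref{curves}), $y_1$ has order $q-1$ and $y_1-y_2$ has order one. It follows that $w$ has order one and $\sigma$ has order $3-q=-\mu_p$. So $w/y_2$ is holomorphic on $\Gamma$, and the pair $\sigma\,dy_1,dt$ is the frame \eqref{frame} up to a unit. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $Y$ be a curve of genus at least two, and choose a finite map $t:Y\to\PP^1$. Let $f:X\to Y$ be a smooth projective compactification of the pull-back of $\sX\to V$. A general fiber $F$ of $f$ is a fiber of $\sX\to V$, so (\ref{fiberbig}) applies to it, and $\Omega_X|_F\simeq\Omega_{\sX}|_F$. If the Kodaira--Spencer class of $F$ were zero, then $\Omega_F$ would be a direct summand of $\Omega_X|_F$, contrary to (\ref{fiberbig}) and (\ref{nolift}). As $\omega_F$ is ample, it follows that $\var(f)=1$.

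By (\ref{nolift}), every section of $\sym^m\Omega_X$ has the form $h\,dt^m$ with $h\in\C(Y)$. So the Iitaka dimension of $\sO_{\PP(\Omega_X)}(1)$ is at most one. The pluricanonical forms of $Y$ show that it is exactly one.
\end{proof}

The last argument is unchanged if poles are allowed along fibers of $f$, so logarithmic poles along the singular fibers do not restore bigness.

\end{document}
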